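# The no-slip Stokes system with time-measurable viscosity in Reifenberg-flat domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove unique solvability and sharp weighted $L^q_tL^p_x$ estimates, for all $1<p,q<\infty$, for the nonstationary Stokes system with the no-slip boundary condition. The viscosity tensor is merely measurable in time and has small mean oscillation in space. The domain is bounded and Reifenberg flat. For time-independent viscosity we deduce maximal regularity. The proof carries a half derivative in time along with the gradient, following an idea of Dong, Jung and Kim for the scalar conormal problem.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain and let $\Lambda=|\partial_t|^{1/2}$. We study

$$
u_t-\operatorname{div}(A(t,x)Du)+\nabla\pi=\operatorname{div}F+\Lambda h,\quad \operatorname{div}u=0\ \text{ in }\mathbb R\times\Omega,\qquad u=0\ \text{ on }\mathbb R\times\partial\Omega. \tag{1}
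$$

The coefficient $A$ is a measurable function on $\mathbb R^{1+d}$ whose values are linear maps on $d\times d$ matrices. For some $\mu\in(0,1]$ we assume

$$
|A|\le\mu^{-1},\qquad A\xi:\xi\ge\mu|\xi^{\rm sym}|^2 .
$$

This covers strongly elliptic tensors as well as the physical stress $\mathrm{viscosity}\cdot(Du+Du^{\mathsf T})$.

### 1.1. Results

Write $I_r(t)=(t-r^2,t+r^2)$ and $Q_r(t,x)=I_r(t)\times B_r(x)$. The average of $f$ over $E$ is $(f)_E$.

**Assumption $(\gamma,R_0)$.** Here $0<R_0\le\operatorname{diam}\Omega$, and the following hold for $0<r\le R_0$.

1. For each $x_0\in\partial\Omega$ there is a unit vector $n$ such that
$$B_r(x_0)\cap\{(x-x_0)\cdot n>\gamma r\}\subset \Omega\cap B_r(x_0)\subset\{(x-x_0)\cdot n>-\gamma r\}.$$
2. For each $(t_0,x_0)\in\mathbb R\times\overline\Omega$ we have $(|A-\bar A|)_{Q_r(t_0,x_0)}\le\gamma$, where $\bar A(t)=(A(t,\cdot))_{B_r(x_0)}$.

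No regularity in $t$ is required, and $\partial\Omega$ may be fractal. A $C^1$ domain with coefficients of class $\mathrm{VMO}_x$ satisfies the assumption for every $\gamma$, with a suitable $R_0$.

Let $w_1\in A_p(\mathbb R^d)$ and $w_2\in A_q(\mathbb R)$. The subscript $\sigma$ in $C^\infty_{c,\sigma}$ means divergence free. Let $V$ be the closure of $C^\infty_{c,\sigma}(\Omega)$ in $W^{1,p}(\Omega,w_1)$, and set

$$
X=L^q(\mathbb R,w_2;L^p(\Omega,w_1)),\qquad \mathcal H(X)=\{u\in L^q(\mathbb R,w_2;V):\Lambda u\in X\}.
$$

We call $u$ a solution of (1) if

$$
\int(-u\cdot\varphi_t+ADu:D\varphi)=\int(h\cdot\Lambda\varphi-F:D\varphi)\qquad\text{for all }\varphi\in C^\infty_{c,\sigma}(\mathbb R\times\Omega).
$$

Local solutions are defined in the same way, with test fields supported in the region concerned.

**Theorem 1.** *Let $1<p,q<\infty$ and $[w_1]_{A_p},[w_2]_{A_q}\le K$. There is $\gamma=\gamma(d,\mu,p,q,K)>0$ such that, under Assumption $(\gamma,R_0)$, problem (1) has exactly one solution $u\in L^q(\mathbb R,w_2;V)$ for all $F,h\in X$. It belongs to $\mathcal H(X)$, and*

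$$
\|\Lambda u\|_X+\|Du\|_X\le N(\|F\|_X+\|h\|_X),\qquad N=N(d,\mu,p,q,K,\operatorname{diam}\Omega/R_0). \tag{2}
$$

**Corollary 2.** *The following hold, possibly with a smaller $\gamma$ having the same dependence.*

*(a) Let $0<T\le\infty$ and $h=0$. There is a unique $u\in L^q((0,T),w_2;V)$ solving (1) with zero initial value, in the sense that its zero extension solves (1) for $t<T$. It satisfies $\|Du\|\le N\|F\|$ in the norm of $X$ restricted to $(0,T)$, with $N$ independent of $T$.*

*(b) (Maximal regularity.) If $A=A(x)$ and the right side of (1) is $f\in X$, then*
$$\|u_t\|_X+\|\Lambda Du\|_X\le N\|f\|_X .$$
*The bound for $u_t$ also holds on $(0,T)$ with zero initial value.*

*(c) The pressure in (1) can be chosen as $\pi=\pi_1+\Lambda\pi_2$, where $(F,h)\mapsto(\pi_1,\pi_2)$ is bounded on $X$.*

*(d) Let $\Omega=\mathbb R^d_+$, and let part 2 of the assumption hold for all $r>0$; for example, let $A=A(t)$. Then (1) has a unique solution in the completion of $C^\infty_{c,\sigma}(\mathbb R\times\mathbb R^d_+)$ under $\|\Lambda u\|_X+\|Du\|_X$, and (2) holds with $N=N(d,\mu,p,q,K)$.*

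### 1.2. Previous results and what is new

*Constant viscosity.* In smooth domains, maximal regularity is due to Solonnikov and to Giga–Sohr [GS], and with weights to Fröhlich [Fr]. Koch–Solonnikov [KS] treat data in divergence form in the half-space.

In Lipschitz domains, Shen [S1, S2] proved resolvent estimates and Kunstmann–Weis [KW] proved maximal regularity, in restricted ranges of $p$. For all $1<p<\infty$, Breit–Gaudin [BG] cover a class containing the $C^{1,\alpha}$ domains, and Geng–Shen [GSh] proved resolvent estimates in $C^1$ domains. Most recently, Liang [L] proved unweighted maximal regularity in bounded $C^1$ domains.

*Variable viscosity.* The no-slip theory of Solonnikov [So], Bothe–Prüss [BP] and Abels [Ab] requires continuous coefficients and regular boundaries. For coefficients measurable in time, the known results are interior estimates (Dong–Phan [DP]), estimates under the Lions slip condition (Dong–Kim–Phan [DKP]), and weighted estimates in the whole space (Dong–Kwon [DKw]). The no-slip condition presents a known obstruction: the usual local boundary gradient estimates are false (Kang [Ka], Chang–Kang [CK]).

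*Reifenberg-flat domains.* The stationary system was treated by Byun–So [BS] and Dong–Kim [DK2].

To my knowledge, our results are new in two independent respects.

* They give the full $L^p$ theory of the no-slip problem for viscosity that is only measurable in time. This is new even for general $A=A(t)$ in a ball or a half-space.
* They give the nonstationary theory in Reifenberg-flat domains. This is new even for $A=I$ without weights. In particular, Corollary 2(b) extends the maximal regularity estimate of [L] to boundaries that need not be graphs, to discontinuous viscosities, and to Muckenhoupt weights.

### 1.3. Method

Dong, Jung and Kim [DJK] observed that flattening a Reifenberg boundary in the conormal problem creates the time derivative of a function supported in a thin layer. They write this error as a half derivative of a half derivative and absorb it, using the small volume of the layer. We apply their idea to the error created by a divergence-preserving flattening.

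The half derivative also supplies the quantity missing from the false local estimate. Lemma 12 bounds $Du$ near a flat wall by time-maximal functions of $Du$ and $\Lambda u$, with an arbitrarily small loss. The thinness of the boundary compensates for this loss (Lemma 5). A separate argument bounds $\Lambda u$ by $Du$ (Proposition 9).

We also use Krylov's sharp function method [Kr], applied to the vorticity as in [DP].

## 2. Preliminaries

By scaling, assume $\operatorname{diam}\Omega=1$, and fix a unit ball $B^*\supset\Omega$. Solutions and data are extended by zero outside $\Omega$.

Constants $C$ depend only on $d$, $\mu$, the exponents and the bounds on the weights. Constants $N$ may also depend on $R_0$. Subscripts show further dependence. **Smallness conditions on $\gamma$ never depend on $R_0$.**

Put $\mathbf F=|F|+|h|$ and $\operatorname{osc}_Ef=(|f-(f)_E|)_E$. Let $M_t$ and $M_x$ be the uncentered maximal operators in time and in space. Let $H$ be the multiplier $i\operatorname{sgn}\tau$ in time, so that $\partial_t=\Lambda H\Lambda$.

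We use the standard theory of $A_p$ weights: openness, the reverse Hölder inequality, and the weighted maximal, singular integral and Fefferman–Stein inequalities. We use extrapolation in the following form [DK1, Theorem 2.5].

**(E)** *Given $p_0,p\in(1,\infty)$ and $K$, there is $K'$ with the following property. If $\|f\|_{L^{p_0}(w)}\le\|g\|_{L^{p_0}(w)}$ whenever $[w]_{A_{p_0}}\le K'$, then $\|f\|_{L^p(w)}\le C\|g\|_{L^p(w)}$ whenever $[w]_{A_p}\le K$.*

For $u\in V$ we have $|u|\le CM_xDu$. Using the Newtonian potential, a force $f$ can be written as $\operatorname{div}F$ with $|F|\le CM_xf$ in $\Omega$, so such forces are allowed in (1). Mollification in time and the inequality $\|\Lambda u\|_X\le C(\|u\|_X+\|u_t\|_X)$ show that test fields are dense in $\mathcal H(X)$.

**Lemma 3.** *Let $1<s<\infty$.*

*(a) If $f,\Lambda f\in L^s(\mathbb R)$, then for almost every $(t,t')$,*
$$|f(t)-f(t')|\le C|t-t'|^{1/2}\big(M_t\Lambda f(t)+M_t\Lambda f(t')\big).$$

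*(b) If $|\eta|+|\eta'|\le Ce^{-|t|}$, then $|[\Lambda,\eta]f|\le CM_tf$ and*
$$\|[\Lambda,\eta]f\|_s^s\le C\int(1+|t|)^{-3/2}|f|^s\,dt\le C\inf_{I_1}M_t(|f|^s).$$

*Proof.* For (a), use
$$f(t)-f(t')=c\int\big(|t-\tau|^{-1/2}-|t'-\tau|^{-1/2}\big)\Lambda f(\tau)\,d\tau .$$
On $|\tau-t|\le2|t-t'|$, estimate the two kernels separately. Elsewhere their difference is at most $C|t-t'||t-\tau|^{-3/2}$.

For (b), the commutator kernel is bounded by
$$k(t,\tau)=C(e^{-|t|}+e^{-|\tau|})\min(|t-\tau|^{-1/2},|t-\tau|^{-3/2}).$$
This gives the pointwise bound. Since $\int k\,d\tau\le C$ and $\int k\,dt\le C(1+|\tau|)^{-3/2}$, Hölder's inequality gives the norm bound. ∎

Write $V_s$ and $\mathcal H_s$ for the unweighted spaces with $p=q=s$. Let **P(s)** denote the following statement:

> For $\gamma\le\gamma(d,\mu,s)$, all $\Omega$ and $A$ satisfying Assumption $(\gamma,R_0)$, and all $F,h\in L^s$, there is a unique solution in $\mathcal H_s$, and it satisfies (2).

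P(2) follows from Kaplan's argument [Kap]. The left side of the weak formulation is
$$\mathfrak a(u,\varphi)=\int(H\Lambda u\cdot\Lambda\varphi+ADu:D\varphi).$$
By Korn's identity,
$$\mathfrak a(u,u+cHu)\ge c\|\Lambda u\|_2^2+(\mu/2-c/\mu)\|Du\|_2^2 .$$
Since $1+cH$ is invertible on $\mathcal H_2$, the Lax–Milgram theorem applies for small $c>0$.

**Lemma 4.** *Assume P(s), and let $\gamma$ be small. Let $u\in L^s_{\rm loc}(\mathbb R;V_s)$ solve (1), with*
$$\int(1+|t|)^{-3/2}\big(\|Du(t)\|_s^s+\|\mathbf F(t)\|_s^s\big)\,dt<\infty .$$
*Then for all $t_0$ and all $L\ge N$,*
$$\frac1L\int_{|t-t_0|<L}\|Du(t)\|_s^s\,dt\le N\,M_t\big(\|\mathbf F\|_{L^s(\Omega)}^s\big)(t_0).$$
*In particular, solutions in this class are unique.*

*Proof.* First, any solution $v\in L^s(\mathbb R;V_s)$ with data in $L^s$ belongs to $\mathcal H_s$. To see this, move $\operatorname{div}((A-I)Dv)$ to the right side, mollify in time, and apply P(s) with $A=I$.

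Now let $\eta(t)=1/\cosh((t-t_0)/L)$. Then $\eta u$ solves the system with right side
$$\operatorname{div}(\eta F)+\Lambda(\eta h)-[\Lambda,\eta]h+\eta'u.$$
By P(s) and the rescaled Lemma 3(b), for $L\ge1$,
$$\|\eta Du\|_s^s\le NL^{-s}\|\eta Du\|_s^s+N\int\Big(1+\frac{|t-t_0|}L\Big)^{-3/2}\|\mathbf F(t)\|_s^s\,dt .$$
Absorb the first term on the right. ∎

## 3. Geometry

### 3.1. A divergence-preserving flattening

Local estimates will be made in a ball $B=B_{4r}(x_0)$ with $4r\le R_0$, rescaled so that $r=1$. There are two cases.

In the *boundary case*, $x_0\in\partial\Omega$. Put the origin at $x_0+4\gamma n$, take $e_d=n$, and set $b=8\gamma$. Then
$$B_3\subset B,\qquad B_3^+\subset\Omega,\qquad \Omega\cap B_3\subset\{x_d>-b\}.$$
Write $x=(x',x_d)$, $O_\rho=B_\rho^+$ and $\Sigma=\{|x'|<1,\ |x_d|<b\}$. Fix once and for all a smooth convex domain $\mathcal D$ with $B_1^+\subset\mathcal D\subset B_2^+$.

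Choose a smooth $\phi$ on $[0,\infty)$ with $\phi(0)=-b$, $\phi(y)=y$ for $y\ge b$, $1\le\phi'\le C$ and $|\phi''|\le C/b$. For $u=(u',u_d)$, define the Piola transform
$$\mathcal Tu(x)=\big(\phi'(x_d)\,u'(x',\phi(x_d)),\ u_d(x',\phi(x_d))\big).$$
Let $u\in W^{1,s}(\mathbb R^d)$ be divergence free and vanish outside $\Omega$. Then $\mathcal Tu$ is divergence free in $O_1$, has zero trace on $\{x_d=0\}$, and equals $u$ for $x_d\ge b$. Poincaré's inequality on vertical segments gives

$$
\begin{aligned}
\|\mathcal Tu-u\|_{L^s(O_1)}&\le C\|u\|_{L^s(\Sigma)},\\
\|D(\mathcal Tu-u)\|_{L^s(O_1)}+b^{-1}\|u\|_{L^s(\Sigma)}&\le C\|Du\|_{L^s(\Sigma)}.
\end{aligned}\tag{3}
$$

The first inequality holds for every $u\in L^s$. The operator $\mathcal T$ commutes with $\Lambda$.

In the *interior case*, $B\subset\Omega$. We then take $x_0=0$, $O_\rho=B_\rho$, $\mathcal D=B_1$, $\mathcal T=I$ and $\Sigma=\emptyset$.

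In both cases, P(s) applies on $\mathcal D$ to coefficients $A(t)$, with a constant $C$.

### 3.2. The boundary is thin

For $R\le R_0/16$, let $S_R=\{x:\operatorname{dist}(x,\partial\Omega)<4R\}$. If $\gamma$ is small, then

$$|S_R|\le NR^{1/2}. \tag{4}$$

Indeed, if $\gamma\le\vartheta$, $x_0\in\partial\Omega$ and $r\le R_0$, then $\partial\Omega\cap B_r(x_0)$ is covered by $C\vartheta^{1-d}$ balls of radius $\vartheta r$ centered on $\partial\Omega$. Fix $\vartheta$ with $C\vartheta^{1/2}\le1$ and iterate.

For $0<\lambda<1/16$, define
$$M^\lambda f(x)=\sup\big\{(|f|)_{B_{4r}(x_0)}:\ x_0\in\partial\Omega,\ r\le R,\ |x-x_0|<\lambda r\big\},$$
with $\sup\emptyset=0$.

**Lemma 5.** *If $[w]_{A_p}\le K$, there is $\beta=\beta(d,p,K)>0$ such that*
$$\|M^\lambda f\|_{L^p(w)}\le C(\lambda+\gamma)^\beta\|1_{S_R}f\|_{L^p(w)}.$$

*Proof.* We may assume $f=1_{S_R}f$. Fix $\ell>0$ and consider all balls $B_{4r}(x_0)$, with $x_0\in\partial\Omega$ and $r\le R$, on which the average of $|f|$ exceeds $\ell$. Vitali's lemma gives disjoint such balls $B^j=B_{4r_j}(x_j)$ such that each ball of the family meets some $B^j$ with $r\le2r_j$.

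By flatness in $B_{16r_j}(x_j)$, the set $\{M^\lambda f>\ell\}$ is covered by slabs $P_j\subset B_{13r_j}(x_j)$ of thickness $C(\lambda+\gamma)r_j$. The reverse Hölder and doubling properties give $w(P_j)\le C(\lambda+\gamma)^{\beta p}w(B^j)$. Hence
$$w\{M^\lambda f>\ell\}\le C(\lambda+\gamma)^{\beta p}\,w\{M_xf>\ell\}.$$
Integrate against $\ell^{p-1}d\ell$. ∎

### 3.3. Three types of balls

Fix $\kappa,\lambda\in(0,1/16)$ and $R\le R_0/16$. For a ball $B_\rho(x)$ meeting $\Omega$, put $r_1=\rho/\kappa$ and $r_2=5r_1/\lambda$. One of the following holds.

* **(I)** $r_2\le R$ and $B_{4r_1}(x)\subset\Omega$.
* **(II)** $r_2\le R$ and $B_\rho(x)\subset B_{\lambda r_2}(x_0)$ for some $x_0\in\partial\Omega$. The ratio of the two radii is $5/\kappa$.
* **(III)** $r_2>R$. Then $\rho>\kappa\lambda R/5$ and $B^*\subset B_{\rho+2}(x)$.

## 4. Two stationary estimates

In this section only, $1<s<\nu<2$ are auxiliary exponents and P(s) is not assumed. Put $\theta=1/s-1/\nu$ and $\langle f\rangle_B=(|f|^\nu)_B^{1/\nu}$.

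**Lemma 6.** *Let $[w]_{A_{2/\nu}}\le K$, and let $f,E\in L^2(w)$ vanish outside $\Omega$. For $B=B_{4r}(x_0)$, put $\mathcal R=\gamma^\theta\langle f\rangle_B+\langle E\rangle_B$. Suppose that, whenever $4\gamma\le\kappa<1/16$ and $r\le R_0/16$,*

$$
\operatorname{osc}_{B_{\kappa r}(x_0)}f\le C_\kappa\mathcal R+\begin{cases}C\kappa\langle f\rangle_B&\text{if }B\subset\Omega,\\ C\langle f\rangle_B&\text{if }x_0\in\partial\Omega.\end{cases}\tag{5}
$$

*If $\gamma$ is small, then*

$$\|f\|_{L^2(w)}\le C\|E\|_{L^2(w)}+N\|f\|_1\,w(B^*)^{1/2}. \tag{6}$$

*Proof.* Use §3.3 with $R=R_0/16$. Apply (5) with parameters $(\kappa,r_1)$ to balls of type (I), and with $(\lambda,r_2)$ to balls of type (II). On balls of type (III), bound the oscillation by $C\rho^{-d}\|f\|_1$. The centered sharp function then satisfies

$$
\begin{aligned}
f^\#\le{}&(C\kappa+C_{\kappa,\lambda}\gamma^\theta)(M_x|f|^\nu)^{1/\nu}+C_\kappa(M^\lambda|f|^\nu)^{1/\nu}\\
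&+C_{\kappa,\lambda}(M_x|E|^\nu)^{1/\nu}+N_{\kappa,\lambda}\|f\|_1M_x1_{B^*}.
\end{aligned}
$$

Apply the Fefferman–Stein inequality and Lemma 5 in $L^{2/\nu}(w)$. Choose $\kappa$, then $\lambda$, then $\gamma$ small, and absorb the first two terms. ∎

To verify (5) in the coordinates of §3.1, it suffices to find $f_0$ with

$$\|f-f_0\|_{L^s(O_1)}\le C\mathcal R,\qquad \|f_0\|_{C^1(O_{1/2})}\le C(\langle f\rangle_B+\mathcal R). \tag{7}$$

This is because $\Omega\cap B_\kappa(x_0)\subset O_{2\kappa}\cup\Sigma$, and $\|f\|_{L^s(\Sigma)}\le C\mathcal R$ by Hölder's inequality.

**Lemma 7.** *Let $\epsilon>0$ and $G,k\in L^1(\Omega)$. Let $u\in W_0^{1,1}(\Omega)$ be divergence free and satisfy*

$$\int u\cdot\varphi=\int(\epsilon k\cdot\varphi-\epsilon^2G:D\varphi)\qquad\text{for all }\varphi\in C^\infty_{c,\sigma}(\Omega). \tag{8}$$

*Put $E=\epsilon(|Du|+|G|+|k|)$. If $[w]_{A_2}\le K$ and $\gamma\le\gamma(d,K)$, then (6) holds with $f=u$, uniformly in $\epsilon$.*

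*Proof.* Choose $\nu\in(1,2)$ with $[w]_{A_{2/\nu}}\le C$, and choose $s\in(1,\nu)$. We may assume $E\in L^2(w)$, and then $u\in L^2(w)$. We verify (5). Rescaling to $r=1$ replaces $\epsilon$ by $\epsilon/r$ and leaves $E$ unchanged. If $\epsilon\ge\kappa$, then (5) follows from Poincaré's inequality.

Let $\epsilon<\kappa$. By de Rham's theorem, $u=\epsilon^2\operatorname{div}G+\epsilon k+\nabla\Phi$ in $O_3$. Let $\psi(x)$ be the mollification of $\Phi$ at scale $\epsilon$, evaluated at $x+2\epsilon e_d$. Then
$$\|\nabla\psi-u\|_{L^s(O_1)}\le C\|E\|_{L^s(B_2)}.$$
By (3), the field $g=\nabla\psi-\mathcal Tu$ satisfies $\|g\|_{L^s(O_1)}\le C\mathcal R$. Moreover,
$$\int_{O_1}(\nabla\psi-g)\cdot\nabla\xi=0\qquad\text{for all }\xi\in C_c^\infty(B_1).$$
Thus $\Delta\psi=\operatorname{div}g$ in $B_1$; in the boundary case we first reflect $\psi$ and $g'$ evenly and $g_d$ oddly. Subtracting the Newtonian potential of $\operatorname{div}(1_{B_1}g)$ gives a harmonic $\psi_0$ with $\|\nabla\psi-\nabla\psi_0\|_{L^s(B_1)}\le C\mathcal R$. Then $f_0=\nabla\psi_0$ satisfies (7). ∎

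The next estimate is known [BS, DK2]. We include a short proof to keep track of the dependence of $\gamma$.

**Lemma 8.** *Let $2<m<\infty$ and $\gamma\le\gamma(d,m)$. If $u\in V_2$ solves $-\Delta u+\nabla\pi=\operatorname{div}F$, then $\|Du\|_m\le N\|F\|_m$.*

*Proof.* In $O_1$, the field $\mathcal Tu$ solves the same system with datum $F-D(\mathcal Tu-u)$. Extend this datum by zero, and let $z$ solve the corresponding Dirichlet problem in $\mathcal D$. The classical $W^{1,s}$ estimate and local regularity for the stationary system [G, Chapter IV], together with (3), give (7) with $f=Du$, $E=|F|$ and $f_0=D(\mathcal Tu-z)$.

Hence (6) holds for bounded $A_1$ weights of controlled characteristic, since for such weights $Du\in L^2(w)$. Let $0\le g\in C_c(\mathbb R^d)$, $g\ne0$, and take $w=(M_xg^a)^{1/a}$ with $1<a<(m/2)'$. By (6) and the energy estimate,
$$\int|Du|^2g\le N\|F\|_m^2\|g\|_{(m/2)'}.$$
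The claim follows by duality. ∎

## 5. The half derivative is controlled by the gradient

In Sections 5–7 we work under the following hypothesis.

**(S)** *P(s) holds for some $1<s\le2$. We have $s<\nu<p=q$ and $[w_1]_{A_{p/\nu}},[w_2]_{A_{p/\nu}}\le K$. The field $u\in\mathcal H(X)$ solves (1).*

**Proposition 9.** *If $\gamma$ is small, there is $R\in[1/N,R_0/16]$ such that*
$$\|\Lambda u\|_X\le N(\|Du\|_X+\|\mathbf F\|_X),\qquad \|1_{S_R}\Lambda u\|_X\le C(\|Du\|_X+\|\mathbf F\|_X).$$

The second constant does not depend on $R_0$. This is what makes $\gamma$ independent of $R_0$ in Theorem 1.

*Proof. Step 1: a bound in $L^s$.* If $v\in V_s$ satisfies (8), with corresponding $E$, then

$$\|v\|_s\le N\|E\|_s. \tag{9}$$

To see this, fix a nonzero $\zeta\in C_c^\infty(\mathbb R)$. The field $\zeta(t/\epsilon^2)v(x)$ solves (1) with $A=I$ and data
$$F=\zeta'(t/\epsilon^2)G-\zeta(t/\epsilon^2)Dv,\qquad h=(H\Lambda\zeta)(t/\epsilon^2)\,k.$$
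The bound for its half derivative given by P(s) is (9).

*Step 2: decomposition in time frequency.* Choose an even $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\sum_j\psi(2^{-j}\tau)=1$ for $\tau\ne0$. For a symbol $\chi$, let $\chi_j$ be the time multiplier with symbol $\chi(2^{-j}\tau)$. Put
$$\epsilon_j=2^{-j/2},\qquad u_j=\psi_ju,\qquad G_j=\Big(\frac{\psi}{i\tau}\Big)_j(ADu+F),\qquad k_j=\Big(\frac{|\tau|^{1/2}\psi}{i\tau}\Big)_jh .$$
By (1), for each $t$ the quadruple $(u_j,G_j,k_j,\epsilon_j)$ satisfies (8). Set
$$\mathbf u=\Big(\sum_j2^j|u_j|^2\Big)^{1/2},\qquad \mathbf E=\Big(\sum_j(|Du_j|+|G_j|+|k_j|)^2\Big)^{1/2}.$$
The weighted Littlewood–Paley inequality [Ku] and its dual, applied in $t$ for fixed $x$, give

$$\|\mathbf E\|_X\le C(\|Du\|_X+\|\mathbf F\|_X),\qquad \|\Lambda u(\cdot,x)\|_{L^p(w_2)}\le C\|\mathbf u(\cdot,x)\|_{L^p(w_2)}. \tag{10}$$

Fix $t$. Apply Lemma 7 and (9) to $u_j$, divide by $\epsilon_j$, and take the $\ell^2$ norm in $j$. Since $s\le2$, Minkowski's inequality gives
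$$\|\mathbf u\|_{L^2(w)}\le C\big\|\mathbf E+N\|\mathbf E\|_s1_{B^*}\big\|_{L^2(w)}.$$
This holds for all $w$ with any prescribed bound on $[w]_{A_2}$, provided $\gamma$ is correspondingly small. By (E), for any prescribed bound on $[w]_{A_p}$,

$$\|\mathbf u\|_{L^p(w)}\le C\|\mathbf E\|_{L^p(w)}+N\Big(\frac{w(B^*)}{w_1(B^*)}\Big)^{1/p}\|\mathbf E\|_{L^p(w_1)}. \tag{11}$$

Here we used $\|\mathbf E\|_s\le Cw_1(B^*)^{-1/p}\|\mathbf E\|_{L^p(w_1)}$, which holds because $w_1\in A_{p/s}$. Taking $w=w_1$, integrating in time and using (10) proves the first estimate.

*Step 3: the boundary strip.* By the reverse Hölder inequality, there is $a=a(d,p,K)\in(0,1)$ such that $W=w_1^{1/(1-a)}$ satisfies $[W]_{A_p}\le C$ and $W(B^*)^{1-a}\le Cw_1(B^*)$. Put
$$w=w_1(M_x1_{S_R})^{a/2}=W^{1-a}\big((M_x1_{S_R})^{1/2}\big)^a.$$
The weight $(M_x1_{S_R})^{1/2}$ is in $A_1$ with a dimensional bound. Hence $[w]_{A_p}\le C$ by Hölder's inequality, uniformly in $R$. Also $w\le w_1$, with equality on $S_R$. The inequalities of Hölder and Kolmogorov give
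$$w(B^*)\le C|S_R|^{a/2}w_1(B^*).$$
By (4), we can choose $R$ so that the coefficient of the last norm in (11) is at most $1$. Integrating in time and using (10) proves the second estimate. ∎

## 6. Coefficients depending only on time

In this section $A=A(t)$, and only P(s) is used. In the boundary case, $\partial$ denotes derivatives in $x'$. In the interior case, it denotes all spatial derivatives.

Let $\mathcal E(\rho)$ be the space of divergence-free $v$ with
$$\|v\|_{\mathcal E(\rho)}=\big\||v|+|Dv|+|\Lambda v|\big\|_{L^s(\mathbb R\times O_\rho)}<\infty .$$
In the boundary case we also require $v=0$ on $\{x_d=0\}$.

We use the Bogovskiĭ operator $\mathcal B$ of a bounded convex domain $O$ [CM]. It preserves $C_c^\infty(O)$, and $\operatorname{div}\mathcal Bg=g$ when $\int g=0$. For $1<m<\infty$ it maps $L^m\to W_0^{1,m}$ and $W^{1,m}_0\to W_0^{2,m}$, and its adjoint maps $L^m\to W^{1,m}$.

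**Lemma 10.** *Let $\rho'<\rho\le1$, and let $v\in\mathcal E(\rho)$ solve $v_t-\operatorname{div}(ADv)+\nabla\pi=f$ in $I_\rho\times O_\rho$. For $\eta\in C_c^\infty(I_\rho)$ and $k\ge1$,*
$$\sum_{|\alpha|\le k}\|\eta\,\partial^\alpha v\|_{\mathcal E(\rho')}\le C_{k,\eta,\rho,\rho'}\Big(\|v\|_{\mathcal E(\rho)}+\sum_{|\alpha|<k}\|\partial^\alpha f\|_{L^s(I_\rho\times O_\rho)}\Big).$$

*Proof.* Since $\partial$ commutes with the system, it suffices to treat $k=1$ and iterate on nested cylinders. By Lemma 3(b), we may replace $(v,f)$ by $(\eta v,\eta f+\eta'v)$, so that the system holds for all times. Let $J=\|v\|_{\mathcal E(\rho)}+\|f\|_s$.

Take $\rho'<\rho''<\rho$ and $\chi\in C_c^\infty(B_{\rho''})$ equal to $1$ on $B_{\rho'}$. With the Bogovskiĭ operator of $O_{\rho''}$, put
$$\mathcal K\varphi=\mathcal B(\nabla\chi\cdot\varphi),\qquad z=\chi v-\mathcal Kv.$$
Then $z$ is divergence free and lies in $L^s(\mathbb R;W_0^{1,s}(O_{\rho''}))$.

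Let $\varphi$ be a divergence-free test field in the half-space, or in the whole space in the interior case. Then $\chi\varphi-\mathcal K\varphi$ is an admissible test field for $v$, and
$$\mathfrak a(z,\varphi)=\int f\cdot(\chi\varphi-\mathcal K\varphi)+\big[\mathfrak a(\chi v,\varphi)-\mathfrak a(v,\chi\varphi)\big]+\mathfrak a(v,\mathcal K\varphi)-\mathfrak a(\mathcal Kv,\varphi).$$
The terms containing a time derivative add up to $-\int g\cdot\varphi_t$, where $g=(\mathcal K^*-\mathcal K)v$. Since $\mathcal K^*v=(\mathcal B^*v)\nabla\chi$ vanishes near the curved boundary, the zero extension of $g$ to the half-space or whole space satisfies $\|\Lambda Dg\|_s\le CJ$.

Every other term is bounded by $CJ\|\varphi\|_{s'}$. For the terms containing $D\varphi$, integrate by parts, using that $A$ is independent of $x$ and that $\|D^2\mathcal Kv\|_s\le CJ$. Thus $z$ solves the system with right side $\Lambda(H\Lambda g)+f_1$, where $\|f_1\|_s\le CJ$.

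Small difference quotients of $z$ in the directions of $\partial$ belong to $\mathcal H_s$ on $\mathcal D$. A difference quotient of $f_1$ is the divergence of a tensor of norm at most $\|f_1\|_s$. So P(s) gives $\|\partial z\|_{\mathcal E(\rho')}\le CJ$. The same bound holds for $\partial\mathcal Kv$, and $v=z+\mathcal Kv$ on $O_{\rho'}$. ∎

Write $\operatorname{curl}v=Dv-Dv^{\mathsf T}$ and $\alpha_0=1-1/s$.

**Lemma 11.** *If $v\in L^s(I_1;W^{1,s}(B_1))$ solves the homogeneous system in $Q_1$, then*
$$\operatorname{osc}_{Q_\kappa}\operatorname{curl}v\le C\kappa^{\alpha_0}\|Dv\|_{L^s(Q_1)}\qquad(0<\kappa\le1/4).$$

*Proof.* Normalize $\|Dv\|_{L^s(Q_1)}=1$. A vector depending only on $t$ is a gradient, so we may subtract the spatial mean and assume $\|v\|_{L^s(Q_1)}\le C$.

We use Wolf's local pressure [W]. Let $\mathcal P:W^{-1,s}(B_1)\to L^s(B_1)$ send a force to the mean-zero pressure of the stationary Dirichlet Stokes problem in $B_1$. Then $\Phi=\mathcal Pv$ is harmonic in $x$, and $I-\nabla\mathcal P$ annihilates gradients. Hence $z=v-\nabla\Phi$ satisfies
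$$z_t=(I-\nabla\mathcal P)\operatorname{div}(ADv)\in L^s(I_1;W^{-1,s}(B_1)).$$

Let $\zeta=\eta(t)\chi(x)\in C_c^\infty(Q_1)$, with $\eta=1$ on $I_{1/2}$ and $\chi=1$ on $B_{1/2}$. Then $(\partial_t-\Delta+1)(\zeta z)$ is bounded in $L^s(\mathbb R;W^{-1,s}(\mathbb R^d))$. The Marcinkiewicz multiplier theorem gives $\|\Lambda(\zeta z)\|_s\le C$, so $\|\eta z\|_{\mathcal E(1/2)}\le C$.

In $Q_{1/2}$, the field $z$ solves the system with $f=\operatorname{div}(AD^2\Phi)$. All spatial derivatives of $\Phi$ are bounded in $L^s(Q_{1/2})$. By Lemma 10, $\|D^kv\|_{L^s(Q_{1/4})}\le C_k$ for all $k$. Finally,
$$\partial_t\operatorname{curl}v=\operatorname{curl}\operatorname{div}(ADv),$$
so $\operatorname{curl}v$ is bounded in $W^{1,s}(I_{1/4};C^1(\overline{B_{1/4}}))$. The claim follows. ∎

The next lemma replaces the false local boundary estimate. In the boundary case, set
$$g_v(t)=\big\|(|v|+|Dv|+M_t\Lambda v)(t,\cdot)\big\|_{L^s(B_1^+)}.$$
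Note that $\|g_v\|_{L^s(\mathbb R)}\le C\|v\|_{\mathcal E(1)}$.

**Lemma 12.** *Let $v\in\mathcal E(1)$ solve the homogeneous system in $I_1\times B_1^+$. For every $\varepsilon>0$ and $0<\rho\le1/4$,*
$$(|Dv|)_{I_\rho\times B_\rho^+}\le C_\varepsilon\rho^{-\varepsilon}\Big((M_tg_v)_{I_\rho}+\|v\|_{\mathcal E(1)}\Big).$$

*Proof.* Constants in this proof may depend on $\varepsilon$. Write $y=x_d$, and let $D'$ be the gradient in $x'$.

*Step 1: bounds on each normal line.* Let $Z=\{|x'|<1/2,\ 0<y<1/2\}$ and
$$[f]_*=\sum_{|\alpha|\le2}\ \sup_{|x'|<1/2}\|\partial^\alpha f(x',\cdot)\|_{L^s(0,1/2)}.$$
By Sobolev embedding and interpolation in $x'$, there is $k=k(d,\varepsilon)$ such that
$$[f]_*\le C\rho^{-\varepsilon/2}\|f\|_{L^s(Z)}+C\rho^2\sum_{|\alpha|\le k}\|\partial^\alpha f\|_{L^s(Z)}.$$
Take $\eta_0\in C_c^\infty(I_1)$ equal to $1$ on $I_{3/4}$. Let $\tilde g=\sum_{|\alpha|\le k}g_{\eta_0\partial^\alpha v}$, where these spatial norms are taken over $Z$. By Lemma 10, $\|\tilde g\|_s\le C\|v\|_{\mathcal E(1)}$. Put
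$$g=\rho^{-\varepsilon/2}g_v+\rho^2\tilde g.$$
Using Lemma 3(a), for almost every $t,t'\in I_{3/4}$ we obtain

$$[v(t)]_*+[Dv(t)]_*\le Cg(t),\qquad [v(t)-v(t')]_*\le C|t-t'|^{1/2}(g(t)+g(t')). \tag{12}$$

Since $D'v=0$ on $\{y=0\}$, integration in $y$ gives

$$|D'v(t,x)|\le Cg(t)\qquad(x\in Z). \tag{13}$$

*Step 2: a parabolic system in one space variable.* Define the $\mathbb R^{d-1}$-valued function
$$z=v'-\int_0^yD'v_d\,dy .$$
Then $z_y=D_dv'-D'v_d$ is part of the vorticity. Since $\operatorname{div}v=0$,

$$Dv=z_y\otimes e_d+\text{(a linear function of }D'v). \tag{14}$$

Define a matrix $a(t)$ by $a(t)\xi\cdot\xi'=A(t)(\xi\otimes e_d):(\xi'\otimes e_d)$ for $\xi,\xi'\in\mathbb R^{d-1}$. It is bounded, and $a\xi\cdot\xi\ge\mu|\xi|^2/2$.

With $G=ADv$, the vorticity equation reads
$$\partial_t\partial_yz_i=\sum_{j=1}^d(D_dD_jG_{ij}-D_iD_jG_{dj}),\qquad i<d.$$
The only term with two normal derivatives is $D_d^2G_{id}$. By (14), $G_{id}-(az_y)_i$ is linear in $D'v$, with coefficients depending only on $t$. Therefore
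$$\partial_y(z_t-az_{yy}-f)=0,$$
where $f$ is a linear combination, with bounded coefficients, of $D'Dv$ and $\int_0^yD'^2Dv$.

By Lemma 10 all terms are smooth in $x'$, so we may fix $x'$ with $|x'|<1/2$. Choose $\psi\in C_c^\infty(0,1/2)$ with integral $1$, and let $m(t)=\int z\psi\,dy$. The distribution $z_t-az_{yy}-f$ is independent of $y$. Testing it with $\psi$ shows that it equals $m'+a\int z_y\psi'\,dy-\int f\psi\,dy$. Hence, by (12),
$$(z-m)_t-a(z-m)_{yy}=f_1,\qquad (z-m)|_{y=0}=-m,$$
with
$$\|f_1(t)\|_s+\|z(t)\|_{W^{1,s}}+|m(t)|\le Cg(t).$$

Take $\eta\in C_c^\infty(I_{3/4})$ equal to $1$ on $I_{1/2}$, and $\zeta\in C_c^\infty([0,1/2))$ equal to $1$ on $[0,1/4]$. Let $\bar z$ be the odd extension in $y$ of $\eta(t)\zeta(y)(z-m)$, and let $\bar m=\eta m$. Since $\bar z$ jumps by $-2\bar m$ at $y=0$,

$$\bar z_t-a\bar z_{yy}=f_2+2a\bar m\,\delta_0'\quad\text{in }\mathbb R^2,\qquad \|f_2(t)\|_{L^s(\mathbb R)}\le C1_{I_1}(t)g(t). \tag{15}$$

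Also, by (12), for almost every $t,\tau\in\mathbb R$,

$$|\bar m(t)-\bar m(\tau)|\le C\min(1,|t-\tau|^{1/2})(g(t)+g(\tau)). \tag{16}$$

*Step 3: the boundary layer.* Let $\Gamma(t,\tau,y)$ be the fundamental matrix of $\partial_t-a(t)\partial_y^2$. Its Fourier transform solves $\partial_t\hat\Gamma=-\xi^2a(t)\hat\Gamma$ with $\hat\Gamma|_{t=\tau}=I$. It is entire in $\xi$, and the energy inequality for this ODE gives
$$|\hat\Gamma|\le\exp\big((t-\tau)(-c(\operatorname{Re}\xi)^2+C(\operatorname{Im}\xi)^2)\big).$$
Shifting the contour of integration yields
$$|\partial_y^j\Gamma|\le C_j(t-\tau)^{-(1+j)/2}e^{-cy^2/(t-\tau)}.$$
Moreover $\Gamma_{yy}a(\tau)=-\partial_\tau\Gamma$, so $\int_{-\infty}^t\Gamma_{yy}a(\tau)\,d\tau=0$ for $y>0$. Duhamel's formula for (15) therefore gives, for $t\in I_{1/2}$ and $0<y<1/4$,
$$z_y(t,y)=\int_{-\infty}^t\big(\Gamma_y(t,\tau,\cdot)*f_2(\tau)\big)(y)\,d\tau+2\int_{-\infty}^t\Gamma_{yy}(t,\tau,y)\,a(\tau)\big(\bar m(\tau)-\bar m(t)\big)\,d\tau .$$

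Since $\|\Gamma_y(t,\tau,\cdot)\|_{s'}\le C(t-\tau)^{-1+1/(2s')}$, the first integral is at most $CM_tg(t)$. By (16) and $|\Gamma_{yy}|\le C(y^2+t-\tau)^{-3/2}$, the second is at most
$$C\int_0^\infty\min\big((y^2+\ell)^{-1},\ell^{-3/2}\big)\big(g(t)+g(t-\ell)\big)\,d\ell\le C\log(1/y)\,M_tg(t).$$
Together with (13) and (14), this proves
$$|Dv(t,x)|\le C\log(1/x_d)\,M_tg(t)\qquad\text{a.e. in }I_{1/4}\times B_{1/4}^+.$$
Average over $I_\rho\times B_\rho^+$. The logarithm contributes $C\log(1/\rho)\le C\rho^{-\varepsilon/2}$, and $\rho^2(M_t\tilde g)_{I_\rho}\le C\|\tilde g\|_s\le C\|v\|_{\mathcal E(1)}$. ∎

## 7. The gradient estimate

We return to hypothesis (S). Put
$$\omega=\operatorname{curl}u,\qquad U=M_tM_t(|Du|+|\Lambda u|),\qquad \theta=1/s-1/\nu .$$
For a spatial ball $B$, define $\mathcal M_Bf=\big[M_t\big((|f|^\nu)_B\big)\big]^{1/\nu}$, a function of $t$.

**Lemma 13.** *Let $0<\kappa<1/16$ and $\varepsilon>0$, and let $\gamma$ be small depending also on $\kappa$ and $\varepsilon$. Let $B=B_{4r}(x_0)$ with $4r\le R_0$, and let $Q=Q_{\kappa r}(t_0,x_0)$.*

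*(a) If $B\subset\Omega$, then*
$$\operatorname{osc}_Q\omega\le C\kappa^{\alpha_0}\mathcal M_B(Du)(t_0)+C_\kappa\mathcal M_B\mathbf F(t_0).$$

*(b) If $x_0\in\partial\Omega$, then*
$$(|Du|)_Q\le C_\varepsilon\kappa^{-\varepsilon}M_t\mathcal M_BU(t_0)+C_{\kappa,\varepsilon}M_t\mathcal M_B\mathbf F(t_0).$$

*Proof.* Use the coordinates of §3.1, with $t_0=0$ and $\bar A(t)=(A(t,\cdot))_B$. Take $\eta\in C_c^\infty(I_2)$ equal to $1$ on $I_1$. On $\mathbb R\times O_1$, put $e=\mathcal Tu-u$ and $\tilde u=\eta\mathcal Tu$. In $I_1\times O_1$, the field $\tilde u$ solves the system with coefficient $\bar A$ and right side

$$\operatorname{div}\big(\eta[F+(A-\bar A)Du-\bar ADe]\big)+\Lambda\big(\eta h+H\Lambda(\eta e)\big)-[\Lambda,\eta]h. \tag{17}$$

As in [DJK], we have written the layer error $\partial_t(\eta e)$ as $\Lambda H\Lambda(\eta e)$.

Extend the data in (17) by zero from $O_1$ to $\mathcal D$. Let $z\in\mathcal H_s$ be the solution on $\mathbb R\times\mathcal D$ given by P(s). Then $v=\tilde u-z$ solves the homogeneous system with coefficient $\bar A$ in $I_1\times O_1$. By Hölder's inequality and the assumption on $A$,

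$$\|(A-\bar A)Du\|_{L^s(I_2\times O_1)}\le C\gamma^\theta\|Du\|_{L^\nu(I_2\times B)}. \tag{18}$$

(a) Here $e=0$. By (18) and Lemma 3(b),
$$\|Dz\|_s\le C\big(\gamma^\theta\mathcal M_B(Du)(0)+\mathcal M_B\mathbf F(0)\big).$$
Lemma 11, applied to $v$, gives
$$\operatorname{osc}_Q\omega\le C\kappa^{\alpha_0}\|Du\|_{L^s(Q_1)}+C_\kappa\|Dz\|_s.$$
This proves (a) for small $\gamma$.

(b) Put $\mathcal R=\inf_{I_1}(\gamma^\theta\mathcal M_BU+\mathcal M_B\mathbf F)$. Since $\Lambda(\eta e)=(\mathcal T-I)\Lambda(\eta u)$, estimate (3) and Lemma 3(b) give
$$\|\Lambda(\eta e)\|_s^s+\|\eta De\|_s^s+\|Du\|^s_{L^s(I_1\times\Sigma)}\le C\int(1+|t|)^{-3/2}\int_\Sigma(|\Lambda u|+|Du|)^s\,dx\,dt .$$
The right side is at most $C\mathcal R^s$, by Hölder's inequality and $|\Sigma|\le C\gamma$. Together with (18), this gives $\|z\|_{\mathcal E(1)}\le C\mathcal R$.

For $|x'|<1$ and $-b<x_d<1$ we have $|u(t,x)|\le\int_{-b}^1|Du(t,x',y)|\,dy$. Combining this with (3) and the two bounds of Lemma 3(b) gives
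$$\|\tilde u\|_{\mathcal E(1)}\le C\inf_{I_1}\mathcal M_BU,\qquad g_{\tilde u}(t)\le C\|U(t)\|_{L^s(B)}.$$
In particular, $M_tg_{\tilde u}\le C\mathcal M_BU$. Also $g_v\le g_{\tilde u}+g_z$ and $(M_tg_z)_{I_{2\kappa}}\le C_\kappa\mathcal R$.

If $4\gamma\le\kappa$, then $\Omega\cap B_\kappa(x_0)\subset B_{2\kappa}^+\cup\Sigma$. On $I_1\times B_1^+$ we have $u=v+z-e$. Lemma 12 now yields
$$(|Du|)_Q\le C(|Dv|)_{I_{2\kappa}\times B_{2\kappa}^+}+C_\kappa\mathcal R\le C_\varepsilon\kappa^{-\varepsilon}(\mathcal M_BU)_{I_{2\kappa}}+C_{\kappa,\varepsilon}\mathcal R .$$
Take $\gamma$ so small that $C_{\kappa,\varepsilon}\gamma^\theta\le1$. ∎

**Proposition 14.** *Under (S), estimate (2) holds if $\gamma$ is small.*

*Proof.* Take $R$ from Proposition 9, and write $\mathcal Mf=(M_tM_x|f|^\nu)^{1/\nu}$. We bound $\operatorname{osc}_{Q_\rho(t,x)}\omega$ according to the type of $B_\rho(x)$ in §3.3.

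* For type (I), apply Lemma 13(a) with parameters $(\kappa,r_1)$.
* For type (II), the oscillation is at most $C_\kappa(|Du|)_{Q_{\lambda r_2}(t,x_0)}$. Apply Lemma 13(b) with parameters $(\lambda,r_2)$.
* For type (III), apply Lemma 4 with $L=\max(\rho^2,N)$. It bounds the oscillation by $N_{\kappa,\lambda}\mathcal M\mathbf F(t,x)$.

The centered parabolic sharp function therefore satisfies, almost everywhere,
$$\omega^\#\le C\kappa^{\alpha_0}\mathcal M(Du)+C_{\kappa,\varepsilon}\lambda^{-\varepsilon}M_t\big[(M_tM^\lambda U^\nu)^{1/\nu}\big]+N_{\kappa,\lambda,\varepsilon}M_t\mathcal M\mathbf F .$$

The zero extension of $u$ is divergence free, so $\Delta u=\operatorname{div}\omega$ in $\mathbb R^d$. The weighted Riesz transform and Fefferman–Stein inequalities give
$$\|Du\|_X\le C\|\omega^\#\|_{L^p(\mathbb R^{1+d},w_1w_2)}.$$
Apply Lemma 5 in $L^{p/\nu}(w_1)$. Take $\varepsilon=\beta/(2\nu)$ and $\gamma\le\lambda$. Since $M_t$ commutes with multiplication by $1_{S_R}(x)$, we obtain
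$$\|Du\|_X\le C\kappa^{\alpha_0}\|Du\|_X+C_\kappa\lambda^{\beta/(2\nu)}\big(\|Du\|_X+\|1_{S_R}\Lambda u\|_X\big)+N_{\kappa,\lambda}\|\mathbf F\|_X .$$
Insert the second estimate of Proposition 9. Choose $\kappa$, then $\lambda$, then $\gamma$ small; none of these choices depends on $R_0$. Absorption gives $\|Du\|_X\le N\|\mathbf F\|_X$. The first estimate of Proposition 9 completes the proof. ∎

## 8. Proofs of the main results

For small $\gamma$, the domain $\Omega$ is a John domain [LMS, DK2]. By [DRS], the divergence then has a linear right inverse $\mathcal B_\Omega$ on functions of mean zero. It preserves $C_c^\infty(\Omega)$ and is bounded from $L^m(w)$ to $W_0^{1,m}(w)$ for all $1<m<\infty$ and $w\in A_m$. Consequently every divergence-free field in $W^{1,m}_0(\Omega)$ belongs to $V_m$.

Let $\mathcal Y$ consist of finite sums of products $f_1(t)f_2(x)$ with $\hat f_1\in C_c^\infty(\mathbb R\setminus\{0\})$ and $f_2\in C_c^\infty(\Omega)$. This class is dense in $X$.

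### Proof of Theorem 1

*Step 1: solvability in $\mathcal H(X)$ for exponents and weights as in (S).* First let $A=I$ and $F,h\in\mathcal Y$. The Fourier transform in time and the Lax–Milgram theorem give a solution $u$ in the Schwartz class $\mathcal S(\mathbb R;V_2)$.

Apply Lemma 8 to
$$-\Delta u+\nabla\pi=\operatorname{div}F+\Lambda h-u_t$$
and to its time derivatives. By Sobolev embedding, finitely many applications give $u\in\mathcal S(\mathbb R;W^{1,m}(\mathbb R^d))$, where $m=m(d,p,K)>d$ is chosen so that $L^m(\Omega)\subset L^p(\Omega,w_1)$.

Each $u(t)$ is continuous and vanishes off $\overline\Omega$. By flatness it therefore vanishes on $\partial\Omega$, and so belongs to $W_0^{1,m}(\Omega)$. Thus $u\in\mathcal S(\mathbb R;V_m)\subset\mathcal H(X)$.

Proposition 14 and density give solvability for all data when $A=I$. The coefficients $(1-\vartheta)I+\vartheta A$, $0\le\vartheta\le1$, satisfy the assumptions uniformly. The method of continuity gives unique solvability for $A$.

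*Step 2: P(s) for all $s$.* Since P(2) holds, Step 1 with $s=2$ and trivial weights gives P(p) for every $p>2$.

By the Hahn–Banach theorem, each element of $\mathcal H_{p'}^*$ is represented by data $F,h\in L^p$. So P(p) says that $\mathfrak a$ induces an isomorphism $\mathcal H_p\to\mathcal H_{p'}^*$. After time reversal, the adjoint problem has coefficient $A(-t,x)^{\mathsf T}$, which satisfies the same assumptions. Duality and reflexivity give P(p′).

*Step 3: weights and mixed norms.* Let $p=q$. By openness of the $A_p$ condition, there is $\nu=\nu(d,p,K)\in(1,p)$ with $[w_i]_{A_{p/\nu}}\le C$. Choose $1<s<\min(\nu,2)$. Steps 1 and 2 give existence and (2).

For general $p,q$, we have
$$X\subset L^s\big(\mathbb R,(1+|t|)^{-3/2}dt;L^s(\Omega)\big)$$
when $s>1$ is close to $1$, depending only on $d,p,q,K$. Hence Lemma 4 gives uniqueness in $L^q(\mathbb R,w_2;V)$.

Let $K'$ be given by (E) for the passage from $p$ to $q$, and let $F,h\in\mathcal Y$. By Lemma 4, the solutions just obtained for the weights $w_1\tilde w_2$, with $[\tilde w_2]_{A_p}\le K'$, all coincide. Apply (E) in the time variable to the functions $\||Du(t)|+|\Lambda u(t)|\|_{L^p(w_1)}$ and $N\|\mathbf F(t)\|_{L^p(w_1)}$. This gives (2) for data in $\mathcal Y$, and density finishes the proof. ∎

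### Proof of Corollary 2

(a) The solution operator is causal: if $h=0$ and $F=0$ for $t<t_1$, then $u=0$ for $t<t_1$. For $F\in C_c^\infty((t_1,\infty)\times\Omega)$, Lemma 4 identifies $u$ with the $L^2$ solution, and the energy identity applies. The general case follows by density.

Extending $F$ by zero now gives existence and the estimate. For uniqueness, let $u$ have zero data and let $t_1<T$. Choose a smooth $\eta(t)$ equal to $1$ for $t\le t_1$ and vanishing near $T$. Then $\eta u$ solves the problem on $\mathbb R$ with force $\eta'u$. By causality, $u=0$ for $t<t_1$.

(b) Let $f\in\mathcal Y$. The problem commutes with convolution in time, so by uniqueness $u$ has compact time-frequency support away from $0$. Therefore $\Lambda u\in L^q(\mathbb R,w_2;V)$, and it solves (1) with $F=0$ and $h=f$. Apply (2) to $\Lambda u$ and use $u_t=H\Lambda^2u$. Density and causality give the remaining claims.

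(c) For any $\varphi\in C_c^\infty(\mathbb R\times\Omega)$, the field $\varphi-\mathcal B_\Omega\operatorname{div}\varphi$ is an admissible test field. Put $k=H\Lambda u-h$ and $G=ADu+F$. Then
$$\int(k\cdot\Lambda\varphi+G:D\varphi)=\int\big(k\cdot\mathcal B_\Omega(\Lambda\operatorname{div}\varphi)+G:D\mathcal B_\Omega\operatorname{div}\varphi\big).$$
Take $\pi_1=(D\mathcal B_\Omega)^*G$ and $\pi_2=\mathcal B_\Omega^*k$, normalized to have spatial mean zero.

(d) Let $\mathcal D$ be the boundary model domain of §3.1. The domains $n\mathcal D$ exhaust $\mathbb R^d_+$ and satisfy the assumption with a fixed ratio $\operatorname{diam}/R_0$. The corresponding solutions are bounded in the stated completion, and a weak limit solves (1) and satisfies (2).

The same construction solves the adjoint problem for any tensor datum $G$ in the dual of $X$. Testing a solution $u$ of the homogeneous problem with this adjoint solution gives $\int G:Du=0$. Hence $u=0$. ∎
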